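\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dual}[2]{\langle #1, #2\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{examples}[definition]{Examples}
\newtheorem{assumptions}[definition]{Assumptions}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

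\begin{document}

\title[A Liouville criterion for local eventual positivity]{A Liouville Criterion for Local Eventual Positivity of Operator Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora's criterion for uniform local eventual positivity of a $C_0$-semigroup requires the spectral bound to be a simple pole of the resolvent. We extend it to semigroups with no leading eigenvalue, no spectral gap, and no norm continuity. Simplicity of the eigenvalue is replaced by a Liouville property, and the resulting positivity conditions are also necessary. For self-adjoint elliptic operators on arbitrary domains, we characterize when the eventual local sign of solutions is decided by a single functional of the initial datum. As an application, we consider homogeneous symmetric divergence form operators of order $2m\geq4$ on $\bbR^d$: all of them are locally eventually positive if and only if $d\leq 2m$, whereas stationary random ones are so almost surely in every dimension.
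\end{abstract}

\maketitle

\section{Introduction}

Solutions of higher-order parabolic equations with positive initial data typically change sign, yet they may become positive on each compact set after some time. Gazzola and Grunau~\cite{GG} discovered this for the biharmonic heat equation on $\bbR^d$. It was later proved for polyharmonic equations~\cite{FF} and, by Fourier methods, for clamped plates on infinite cylinders~\cite{DGM}. Building on~\cite{DGK,DG}, Arora~\cite{Arora} developed an abstract theory of such \emph{local eventual positivity}. Its main uniform criterion, \cite[Theorem~4.4]{Arora}, applies to semigroups that are norm continuous at infinity and whose spectral bound is a dominant simple pole with one-dimensional eigenspace.

The equations in~\cite{GG,FF,DGM} have no leading eigenvalue, so they are not covered by that criterion. Gl\"uck~\cite[Section~5]{Glueck} posed the open problem of developing a theory which applies without such an eigenvalue. Mui~\cite{Mui} obtained consequences of local eventual positivity under weak spectral assumptions. Here we are mainly concerned with conditions that imply it, and we prove the following.

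\begin{itemize}
\item Theorem~\ref{thm:main} contains \cite[Theorem~4.4]{Arora}. Its only assumption on the spectrum is that, after a shift, it meets the imaginary axis at most in $0$. The eigenvectors may lie outside the underlying space. Under a smoothing assumption with a rate, the theorem gives necessary and sufficient conditions for positivity at this rate.

\item Theorem~\ref{thm:characterization} treats semibounded self-adjoint elliptic operators with smooth coefficients on any domain, under any boundary conditions. No rate is prescribed there. The Liouville criterion turns out to be equivalent to eventual positivity for all data of positive mass with respect to a generalized ground state.

\item Theorem~\ref{thm:divergence} determines exactly in which dimensions the result of Gazzola and Grunau extends to all uniformly elliptic symmetric coefficients. It also shows that the result extends to almost every realization of a stationary coefficient field in any dimension.

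\item Theorem~\ref{thm:harnack} shows that, for self-adjoint elliptic operators, even the weakest form of local eventual positivity forces a Harnack type estimate and the existence of a non-negative generalized ground state.
\end{itemize}

For second-order operators, identifying the limits of normalized heat kernels with positive solutions is a familiar approach to Davies' ratio limit problem; see~\cite{DaviesRatio,Pinchover}. We borrow this idea, but we have neither a positive kernel nor a parabolic Harnack inequality at our disposal. Further borrowed techniques are credited where they occur.

\subsection*{Organization of the article}
Section~\ref{sec:terminology} fixes the setting. The general criterion is proved in Section~\ref{sec:general} and the self-adjoint characterization in Section~\ref{sec:selfadjoint}. Section~\ref{sec:applications} contains the applications, and Section~\ref{sec:consequences} the necessary conditions.

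\section{Terminology and preliminaries}\label{sec:terminology}

The letters $c,C$ denote positive constants that may change from line to line. The symbols $O$ and $o$ refer to $t\to\infty$. Vectors and functionals are real unless stated otherwise.

\subsection*{Banach lattices}
For a positive vector $v$ in a Banach lattice $G$, we write $G_v$ for the principal ideal generated by $v$, with its gauge norm. The notation $y\gg_v0$ means $y\geq cv$ for some $c>0$, and $v\otimes\phi$ is the operator $f\mapsto\dual{\phi}{f}v$.

\begin{assumptions}\label{ass:general}
Let $E,F,G$ be non-zero complex Banach lattices.
\begin{enumerate}[\upshape (a)]
\item The operator $A$ generates a real $C_0$-semigroup on $F$.
\item The operators $S\in\calL(F,G)$ and $T\in\calL(E,F)$ are positive.
\item The vector $v\in G$ is positive and non-zero, and $\phi\in E'$ is strictly positive.
\end{enumerate}
\end{assumptions}

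Our $v$ and $\phi$ are called $Su$ and $T'\phi$ in~\cite{Arora}. The \emph{kernel norm} of a real operator $Q\in\calL(E,G)$ is
\[
\norm{Q}_{v,\phi}:=\inf\{c\geq0: |Qf|\leq c\dual{\phi}{|f|}v\text{ for all }f\in E_\bbR\}\in[0,\infty].
\]
If it is finite, then $\pm Q\leq\norm{Q}_{v,\phi}\,v\otimes\phi$. The model case is $F=L^2(\Omega)$ and $E=G=L^2(K)$ for a compact set $K\subseteq\Omega$, with $S$ the restriction, $T$ the extension by zero, and $v=\phi=\one_K$. The kernel norm is then the essential supremum of the modulus of the integral kernel.

\subsection*{Generalized eigenvectors}
A \emph{test space} is a linear subspace $X\subseteq F_\bbR$ or $Y\subseteq F'_\bbR$ equipped with a norm of its own. This norm need not be complete or comparable with the original one. Put
\[
X_1:=\{f\in X\cap D(A):Af\in X\},\qquad Y_1:=\{g\in Y\cap D(A'):A'g\in Y\}.
\]
A \emph{generalized eigenfunctional} is an element $\psi\in X'$ that vanishes on $AX_1$. A \emph{generalized eigenvector} is an element $x\in Y'$ that vanishes on $A'Y_1$. For instance, let $A$ be a differential operator with smooth coefficients on $L^2(\Omega)$ and let $Y=L^1\cap L^2$ carry the $L^1$-norm. Then every generalized eigenvector is a bounded solution of $Ax=0$. For this reason we refer to a bound on the dimension of these spaces as a \emph{Liouville property}.

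If $TE_\bbR\subseteq X$ and $S'G'_\bbR\subseteq Y$, we set $T'\psi:=\psi\circ T$. We write $Sx\in G_v$ if there is a vector in $G_v$, denoted by $Sx$, such that $\dual{g}{Sx}=x(S'g)$ for all $g\in G'_\bbR$.

\subsection*{Main definitions}
A \emph{rate} is a function $N\colon[1,\infty)\to(0,\infty)$ such that $C^{-1}N(t)\leq N(s)\leq CN(t)$ whenever $1\leq t\leq s\leq2t$. Examples are $N(t)=t^{-\beta}$ for $\beta\geq0$. Every rate is bounded below by a multiple of a negative power of $t$.

\begin{definition}
The family $(Se^{tA}T)_{t\geq0}$ is \emph{uniformly eventually strongly positive at rate $N$} if there is $c>0$ such that $Se^{tA}T\geq cN(t)\,v\otimes\phi$ for all large $t$.
\end{definition}

This implies uniform eventual strong positivity with respect to $v$ in the sense of~\cite{Arora}.

\section{Conditions for uniform local eventual positivity}\label{sec:general}

We think of $A$ as shifted so that its spectral bound is $0$.

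\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:general} hold. Suppose that $\norm{e^{tA}}$ is polynomially bounded and that $\sigma(A)\cap i\bbR\subseteq\{0\}$. Let $N$ be a rate, and let $X\supseteq TE_\bbR$ and $Y\supseteq S'G'_\bbR$ be test spaces such that $X_1$ is dense in $X$. Assume the following.
\begin{enumerate}[\upshape (a)]
\item \emph{Smoothing:} for all large $t$, one has $|\dual{g}{e^{tA}f}|\leq CN(t)\norm{f}_X\norm{g}_Y$ for all $f\in X$ and $g\in Y$.
\item \emph{Liouville property:} the spaces of generalized eigenvectors and eigenfunctionals have finite bases $(x_i)$ and $(\psi_j)$, with $Sx_i\in G_v$ and $T'\psi_j\in(E')_\phi$.
\item \emph{Local compactness:} whenever $t_n\to\infty$, a subsequence of $N(t_n)^{-1}Se^{t_nA}T$ converges in the kernel norm to an operator of finite kernel norm.
\end{enumerate}
Choose $g_i\in Y$ and $f_j\in X$ biorthogonal to $(x_i)$ and $(\psi_j)$, and set $c_{ij}(t):=\dual{g_i}{e^{tA}f_j}$. Then
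\begin{equation}\label{eq:expansion}
\Big\lVert Se^{tA}T-\sum_{i,j}c_{ij}(t)\,Sx_i\otimes T'\psi_j\Big\rVert_{v,\phi}=o(N(t)).
\end{equation}
If both spaces in {\upshape(b)} are one-dimensional, then the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item The family $(Se^{tA}T)_{t\geq0}$ is uniformly eventually strongly positive at rate $N$.
\item The signs of $x_1$ and $\psi_1$ can be chosen such that
\[
Sx_1\gg_v0,\qquad T'\psi_1\gg_\phi0,\qquad \liminf_{t\to\infty}c_{11}(t)/N(t)>0.
\]
\end{enumerate}
\end{theorem}

Given (a) and (b), condition (c) is necessary for~\eqref{eq:expansion}, since the $c_{ij}/N$ are bounded for large $t$. For differential operators it usually follows from (a); see Remarks~\ref{rem:main}(b).

The following lemma takes over the role of norm continuity at infinity. It is a weighted result of Katznelson--Tzafriri type~\cite{KT}, proved by the classical device of passing to limits of translates.

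\begin{lemma}\label{lem:KT}
In the situation of Theorem~\ref{thm:main}, let $f\in X$, $g\in Y$, and $b(t):=\dual{g}{e^{tA}f}$. If $f\in X_1$ or $g\in Y_1$, then $b'(t)=o(N(t))$.
\end{lemma}

\begin{proof}
Extend $b$ by zero to $t<0$. For $\epsilon>0$, the Fourier transform of $e^{-\epsilon t}b(t)$ is $\xi\mapsto\dual{g}{(\epsilon+i\xi-A)^{-1}f}$. Letting $\epsilon\downarrow0$ shows that the tempered distribution $\widehat b$ is a smooth function on $\bbR\setminus\{0\}$. Hence $b*\rho$ is a Schwartz function whenever $\widehat\rho\in C_c^\infty(\bbR\setminus\{0\})$.

Suppose first that $f\in X_1$. Let $t_n\to\infty$ and put $b_n(s):=b(t_n+s)/N(t_n)$. By (a), applied to $f$ and $Af$, the functions $b_n$ and $b_n'$ are uniformly bounded on $|s|\leq t_n/2$. For $|s|>t_n/2$, the polynomial bounds for $b$ and $1/N$ give $|b_n(s)|\leq C(1+|s|)^k$ with $C,k$ independent of $n$. So a subsequence converges to a bounded function $\beta$, both locally uniformly and as tempered distributions. For $\rho$ as above,
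\[
(\beta*\rho)(s)=\lim_{n\to\infty}(b*\rho)(t_n+s)/N(t_n)=0.
\]
Thus $\widehat\beta$ is supported in $\{0\}$, and $\beta$ is constant. This proves
\begin{equation}\label{eq:slow}
\sup_{0\leq s\leq1}|b(t+s)-b(t)|=o(N(t)).
\end{equation}
By (a) and the density of $X_1$, estimate~\eqref{eq:slow} holds for all $f\in X$ and $g\in Y$.

Now let $f\in X_1$ or $g\in Y_1$. Then $b'$ is the function associated with the pair $(Af,g)$ or $(f,A'g)$, so it satisfies~\eqref{eq:slow} as well. The claim follows from
\[
b'(t)=b(t+1)-b(t)-\int_0^1\big(b'(t+s)-b'(t)\big)\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), the bilinear forms $(f,g)\mapsto\dual{g}{e^{tA}f}/N(t)$ on $X\times Y$ are uniformly bounded for large $t$. They therefore lie in a compact set for the topology of pointwise convergence. Let $B$ be a cluster point as $t\to\infty$. By Lemma~\ref{lem:KT}, each $B(\cdot,g)$ is a generalized eigenfunctional and each $B(f,\cdot)$ is a generalized eigenvector. Consequently $B(f,g)=\sum_{i,j}B(f_j,g_i)x_i(g)\psi_j(f)$. Since this holds for every cluster point,
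\[
\dual{g}{e^{tA}f}-\sum_{i,j}c_{ij}(t)x_i(g)\psi_j(f)=o(N(t))\qquad(f\in X,\ g\in Y).
\]
Let $R_t$ be the operator in~\eqref{eq:expansion}, divided by $N(t)$. We have just shown that $R_t\to0$ in the weak operator topology. By (b) and (c), every sequence $(R_{t_n})$ with $t_n\to\infty$ has a subsequence that converges in the kernel norm. Its limit must be $0$, which proves~\eqref{eq:expansion}.

In the one-dimensional case, \eqref{eq:expansion} shows that (i) is equivalent to
\begin{equation}\label{eq:rankone}
\frac{c_{11}(t)}{N(t)}\,Sx_1\otimes T'\psi_1\geq c\,v\otimes\phi\quad\text{for some $c>0$ and all large }t.
\end{equation}
Clearly (ii) implies~\eqref{eq:rankone}. Conversely, assume~\eqref{eq:rankone}, and fix one large $t$ and one $0<f\in E$. Choose the signs such that $c_{11}(t)$ and $\dual{T'\psi_1}{f}$ are positive. Then $Sx_1\gg_v0$. As $Sx_1\leq Cv$, we also get $T'\psi_1\gg_\phi0$. Finally, $0\leq Sx_1\otimes T'\psi_1\leq Cv\otimes\phi$, so~\eqref{eq:rankone} bounds $c_{11}/N$ from below.
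\end{proof}

We now recover Arora's theorem, together with a converse. We make explicit the normalization $\dual{\psi}{x}=1$, which is used in its proof.

\begin{corollary}[{cf.~\cite[Theorem~4.4]{Arora}}]\label{cor:arora}
Let Assumptions~\ref{ass:general} hold and let the semigroup be norm continuous at infinity. Suppose that the spectral bound is $0$ and is a dominant simple pole, and that $\ker A$ and $\ker A'$ are spanned by $x$ and $\psi$ with $\dual{\psi}{x}=1$. Assume that $Se^{t_1A}F\subseteq G_v$ and $T'e^{t_2A'}F'\subseteq(E')_\phi$ for some $t_1,t_2>0$.

Then $(Se^{tA}T)_{t\geq0}$ is uniformly eventually strongly positive at rate $1$ if and only if, up to a common change of sign, $Sx\gg_v0$ and $T'\psi\gg_\phi0$.
\end{corollary}

\begin{proof}
As in~\cite{Arora}, the spectral assumptions and \cite[Theorem~2.7]{Thieme} give $e^{tA}\to P:=x\otimes\psi$ in operator norm. Take $X=F_\bbR$, $Y=F'_\bbR$, and $N=1$, so that (a) holds. The range of $A'$ is $\ker P'$, and hence every generalized eigenvector in $F''$ is a multiple of $x$. The smoothing assumptions yield $Sx\in G_v$ and $T'\psi\in(E')_\phi$, so (b) holds. By the closed graph theorem, they also yield $\norm{Se^{t_1A}Ue^{t_2A}T}_{v,\phi}\leq C\norm{U}$ for real $U\in\calL(F)$, which gives (c). With $f_1=x$ and $g_1=\psi$ we have $c_{11}=1$.
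\end{proof}

\begin{remarks}\label{rem:main}
(a) Let $p$ be a symbol on $\bbR^d$ that is homogeneous of degree $\alpha>0$. Suppose that, away from $0$, it is smooth and satisfies $\re p>0$ and $p(-\xi)=\overline{p(\xi)}$. The semigroup on $L^2(\bbR^d)$ with symbol $e^{-tp}$ has the kernel $t^{-d/\alpha}k((x-y)/t^{1/\alpha})$, where $k$ is bounded and continuous. In the model case, Theorem~\ref{thm:main} applies with $N(t)=t^{-d/\alpha}$ and $X=Y=L^1\cap L^2$ with the $L^1$-norm. Indeed, $X_1$ contains the Schwartz functions. The generalized eigenvectors and eigenfunctionals are the bounded functions with Fourier transform supported in $\{0\}$, that is, the constants. Moreover, $c_{11}(t)/N(t)\to k(0)$. This number is positive for real $p$, which covers the equations in~\cite{GG,FF}.

(b) Consider the model case with $A$ strongly elliptic with smooth coefficients. Suppose that the norms of $X$ and $Y$ are dominated by the $L^1$-norm on functions supported in a neighbourhood of $K$. Then (a) bounds the kernel $k_t$ by $CN(t)$ near $K\times K$. Interior estimates for the parabolic equation $2\partial_tk=A_xk+A'_yk$ make the functions $k_t/N(t)$ equicontinuous on $K\times K$. So (c) follows from (a).
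\end{remarks}

It is tempting to expect that a Liouville property and positivity of the generalized eigenvectors suffice, as they do in Corollary~\ref{cor:arora}. This is false, for two different reasons.

\begin{examples}\label{ex:sharp}
(a) \emph{The sign can be wrong.} In Remarks~\ref{rem:main}(a), take $d=3$ and $p(\xi)=|\xi|^2(1+2i\theta(\xi/|\xi|))$, where $\theta$ is smooth, real, and odd. Then $k(0)=c\int_{S^2}(1+2i\theta)^{-3/2}$. If $\theta$ is close to $\operatorname{sgn}\xi_1$ in $L^1(S^2)$, then $k(0)<0$, because $\re(1+2i)^{-3/2}<0$. So the kernel is eventually negative on each compact set.

(b) \emph{The rate need not be attained locally, even for self-adjoint $A$.} Let $A_1$ be the discrete Laplacian on $\bbZ^5$. Let $A_2$ be the discrete Dirichlet Laplacian on $\bbN$, transferred to $\bbZ^5$ by a bijection. On $\ell^2(\bbZ^5\times\{\pm1\})$, let $A$ act as $A_1$ on functions that are even in the last variable and as $A_2$ on odd ones. The semigroup is bounded from $\ell^1$ to $\ell^\infty$, and the bounded solutions of $Ax=0$ are the constants. However, the diagonal entries of $e^{tA_1}$ and $e^{tA_2}$ are of the orders $t^{-5/2}$ and $t^{-3/2}$. Hence the entry of $e^{tA}$ between $(z,1)$ and $(z,-1)$ is eventually negative.
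\end{examples}

\section{A characterization for self-adjoint elliptic operators}\label{sec:selfadjoint}

In the self-adjoint case, the obstruction in Examples~\ref{ex:sharp}(a) disappears. Moreover, we can let the semigroup choose its own normalization, which need not be a rate.

\begin{assumptions}\label{ass:elliptic}
Let $\Omega\subseteq\bbR^d$ be open and connected. Let $\calH$ be a formally symmetric differential operator of order $2m$ on $\Omega$, with real smooth coefficients and strictly positive principal symbol. Let $H$ be a real self-adjoint extension of $\calH|_{C_c^\infty(\Omega)}$ in $L^2(\Omega)$ with $\inf\sigma(H)=0$, and put $A=-H$.
\end{assumptions}

Every semibounded real self-adjoint extension is of this form after adding a constant. Let $\calD$ denote the space of real bounded measurable functions with compact support in $\Omega$, and set
\[
p_t(f):=\norm{e^{-tH/2}f}_2=\dual{e^{-tH}f}{f}^{1/2}.
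\]
Given a compact set $K\subseteq\Omega$ and a compact neighbourhood $K'\subseteq\Omega$ of $K$, interior elliptic regularity provides $n\in\bbN$ such that
\begin{equation}\label{eq:interior}
\norm{u}_{C^1(K)}\leq C\sum_{j=0}^n\norm{\calH^ju}_{L^1(K')}.
\end{equation}
In particular, $e^{-tH}$ has a kernel $k_t(x,y)=\dual{k_{t/2}(x,\cdot)}{k_{t/2}(y,\cdot)}$ that is continuous on $(0,\infty)\times\Omega\times\Omega$.

\begin{theorem}\label{thm:characterization}
Let Assumptions~\ref{ass:elliptic} hold and let $h\neq0$ be a real continuous function on $\Omega$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item If $f,g\in\calD$ satisfy $\dual{h}{f}>0$ and $\dual{h}{g}>0$, then $\dual{e^{-tH}f}{g}>0$ for all large $t$.
\item There are numbers $N(t)>0$ such that $k_t(x,y)/N(t)\to h(x)h(y)$ locally uniformly on $\Omega\times\Omega$.
\item There is $f_0\in\calD$ such that $p_t(f)=o(p_t(f_0))$ for all $f\in\calD$ with $\dual{h}{f}=0$.
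\item There are a test space $X\supseteq\calD$ and a compact set $K_0\subseteq\Omega$ such that
\begin{equation}\label{eq:attained}
p_t(f)^2\leq C\norm{f}_X^2\max_{y\in K_0}k_t(y,y)\qquad(f\in X,\ t\geq1),
\end{equation}
and every generalized eigenfunctional in $X'$ agrees on $\calD$ with a multiple of $h$.
\end{enumerate}
In this case $\calH h=0$. Moreover, for a compact set $K\subseteq\Omega$, there is $c>0$ with $k_t\geq cN(t)$ on $K\times K$ for all large $t$ if and only if $h>0$ on $K$ or $h<0$ on $K$.
\end{theorem}

A convenient choice in (iv) is $X=L^2\cap L^1(w\,dx)$ with the weighted $L^1$-norm, for a locally bounded weight $w>0$. Thus (i)--(iv) hold if
\[
k_t(x,x)\leq w(x)^2\max_{y\in K_0}k_t(y,y)\qquad(x\in\Omega,\ t\geq1)
\]
and all solutions of $\calH u=0$ with $|u|\leq Cw$ are multiples of $h$.

\begin{lemma}\label{lem:compact}
Let Assumptions~\ref{ass:elliptic} hold. Let $N\colon[1,\infty)\to(0,\infty)$ be continuous, and suppose that $p_t(f)^2=O(N(t))$ for each $f\in\calD$.
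\begin{enumerate}[\upshape (i)]
\item For each $g\in\calD$, one has $\norm{He^{-tH/2}g}_2^2=o(N(t))$.
\item The set $\{k_t/N(t):t\geq1\}$ is relatively compact in $C(\Omega\times\Omega)$, and every cluster point $k$ as $t\to\infty$ satisfies $\calH k(\cdot,y)=0$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<1$. As $\inf\sigma(H)=0$, some $f\in\calD$ has spectral mass in $[0,\delta/4]$. Therefore $N(t)\geq c_\delta e^{-\delta t/4}$. For $j\geq1$, $t\geq1$, and $\lambda\geq0$ we have $\lambda^{2j}e^{-t\lambda}\leq\delta^2e^{-t\lambda}+C_je^{-\delta t/2}$. Hence
\begin{equation}\label{eq:spectral}
\norm{H^je^{-tH/2}f}_2^2\leq\delta^2p_t(f)^2+C_je^{-\delta t/2}\norm{f}_2^2\qquad(f\in L^2(\Omega)).
\end{equation}
Since $\delta$ is arbitrary, this proves (i).

By~\eqref{eq:spectral} and the uniform boundedness principle, the operators $N(t)^{-1/2}H^je^{-tH/2}$, $t\geq1$, are uniformly bounded from $L^\infty(K')$ to $L^2(\Omega)$, for every $j\geq0$ and every compact $K'$. By duality, they are uniformly bounded from $L^2(\Omega)$ to $L^1(K')$. Now~\eqref{eq:interior} shows that the $L^2$-valued functions $x\mapsto N(t)^{-1/2}k_{t/2}(x,\cdot)$ are locally bounded and locally Lipschitz, uniformly in $t\geq1$. The Arzel\`a--Ascoli theorem gives relative compactness. Finally, $\dual{e^{-tH}Hf}{g}=o(N(t))$ for $f,g\in C_c^\infty(\Omega)$ by (i), which yields the equation for $k$.
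\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
``(ii) $\Rightarrow$ (i)'': This is clear.

``(i) $\Rightarrow$ (iii)'': Choose $f_0\in\calD$ with $\dual{h}{f_0}=1$. If $\dual{h}{f}=0$ and $\epsilon>0$, then for large $t$,
\[
\epsilon^2p_t(f_0)^2-p_t(f)^2=\dual{e^{-tH}(\epsilon f_0+f)}{\epsilon f_0-f}>0.
\]

``(iii) $\Rightarrow$ (ii)'': Necessarily $\dual{h}{f_0}\neq0$, so we may assume $\dual{h}{f_0}=1$. Put $N(t):=p_t(f_0)^2$. Split each $f\in\calD$ into $\dual{h}{f}f_0$ and an element annihilated by $h$. The Cauchy--Schwarz inequality then gives $\dual{e^{-tH}f}{g}/N(t)\to\dual{h}{f}\dual{h}{g}$ for $f,g\in\calD$. By Lemma~\ref{lem:compact}, the kernels converge locally uniformly and $\calH h=0$.

``(iv) $\Rightarrow$ (ii)'': Lemma~\ref{lem:compact} applies to $M(t):=\max_{y\in K_0}k_t(y,y)$. Let $k$ be the locally uniform limit of $k_{t_n}/M(t_n)$ for some sequence $t_n\to\infty$. Then $\max_{y\in K_0}k(y,y)=1$. Fix $g\in\calD$. By~\eqref{eq:attained}, the functionals $f\mapsto\dual{e^{-t_nH}f}{g}/M(t_n)$ are bounded in $X'$. For $f\in X_1$, Lemma~\ref{lem:compact}(i) yields
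\[
|\dual{e^{-tH}Hf}{g}|\leq p_t(f)\norm{He^{-tH/2}g}_2=o(M(t)).
\]
So each weak$^*$ cluster point of these functionals is a generalized eigenfunctional. It follows that $\int k(\cdot,y)g(y)\,dy$ is a multiple of $h$ for every $g\in\calD$. As $k$ is symmetric, $k(x,y)=c\,h(x)h(y)$. The constant $c$ is determined by $c\max_{K_0}h^2=1$ and thus does not depend on $(t_n)$. Hence (ii) holds with $N=cM$.

``(iii) $\Rightarrow$ (iv)'': Again assume $\dual{h}{f_0}=1$. Let $X$ consist of those real $f\in L^2(\Omega)$ for which there is a number $\psi(f)$ with $p_t(f-\psi(f)f_0)=o(p_t(f_0))$. Equip $X$ with the norm
\[
\norm{f}_X:=\sup_{t\geq0}p_t(f)/p_t(f_0).
\]
Then $\calD\subseteq X$, and $\psi$ agrees with $h$ on $\calD$. Pick $y_0$ with $h(y_0)\neq0$. The proof of ``(iii) $\Rightarrow$ (ii)'' shows that the non-increasing function $t\mapsto k_t(y_0,y_0)$ is asymptotic to $h(y_0)^2p_t(f_0)^2$. This gives~\eqref{eq:attained} with $K_0=\{y_0\}$.

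Let $\tilde\psi\in X'$ be a generalized eigenfunctional and let $f\in\ker\psi$. For $s>0$, the vector $w:=\int_0^se^{-rH}f\,dr$ satisfies $p_t(w)\leq s\,p_t(f)$ and $Hw=f-e^{-sH}f$. So $w\in X_1$, and therefore $\tilde\psi(f)=\tilde\psi(e^{-sH}f)$. Since $p_t(f_0)$ is non-increasing in $t$,
\[
\norm{e^{-sH}f}_X\leq\sup_{t\geq2s}p_t(f)/p_t(f_0)\to0\qquad(s\to\infty).
\]
Thus $\tilde\psi$ vanishes on $\ker\psi$ and is a multiple of $\psi$.

The last assertion of the theorem is immediate from (ii).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection*{Periodic problems}
Let $\Gamma$ be a discrete group of translations that leaves $\Omega$ invariant; we allow $\Gamma=\{0\}$. Suppose that there is a bounded measurable set $D$ whose translates under $\Gamma$ partition $\Omega$. No regularity of $\partial\Omega$ is required. Under Assumptions~\ref{ass:elliptic}, let $H$ be associated with a symmetric form
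\[
\sum_{|\alpha|,|\beta|\leq m}\int_\Omega a_{\alpha\beta}\,\partial^\alpha u\,\partial^\beta w\qquad\text{on }H_0^m(\Omega)
\]
that satisfies G{\aa}rding's inequality and has bounded, smooth, $\Gamma$-periodic coefficients. Let $X$ be the space of all real $f$ with $\norm{f}_X:=\sum_{z\in\Gamma}\norm{f}_{L^2(D+z)}<\infty$. Its dual consists of the functions $u$ with $\sup_z\norm{u}_{L^2(D+z)}<\infty$. In this setting the Liouville property alone suffices.

\begin{theorem}\label{thm:periodic}
If the generalized eigenfunctionals in $X'$ are the multiples of a function $h\neq0$, then the assertions of Theorem~\ref{thm:characterization} hold.
\end{theorem}

\begin{proof}
The function $h$ solves $\calH h=0$ and is therefore smooth. It remains to verify~\eqref{eq:attained}. Put $L(t):=\norm{\one_De^{-tH/2}}$. By periodicity, $p_t(f)\leq L(t)\norm{f}_X$. The proof of Lemma~\ref{lem:compact} with $N=L^2$, in particular~\eqref{eq:spectral}, gives $\norm{\one_DHe^{-tH/2}}\leq CL(t)$ for $t\geq1$.

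Let $\chi\in C_c^\infty(\bbR^d)$ equal $1$ on $D$, and let $B$ be an open ball containing its support. Caccioppoli's inequality states that
\[
\norm{\chi u}_{H^m}\leq C\big(\norm{u}_{L^2(\Omega\cap B)}+\norm{Hu}_{L^2(\Omega\cap B)}\big)\qquad(u\in D(H)).
\]
Finitely many translates of $D$ cover $\Omega\cap B$. So the operators $L(t)^{-1}\chi e^{-tH/2}$, $t\geq1$, map the unit ball of $L^2(\Omega)$ into a fixed bounded subset of $H^m_0(\Omega\cap B)$, which is relatively compact in $L^2$. Hence there is a compact set $K_0\subseteq\Omega$ with $\norm{\one_{D\setminus K_0}e^{-tH/2}}\leq L(t)/2$ for all $t\geq1$. We conclude that
\[
L(t)^2\leq4\norm{\one_{K_0}e^{-tH/2}}^2\leq4|K_0|\max_{y\in K_0}k_t(y,y).\qedhere
\]
\end{proof}

For $\Gamma=\{0\}$ the hypothesis says that the first eigenvalue is simple, as in the bi-Laplacian example of~\cite{Arora}. For $(-\Delta)^m$ on $\bbR^d$ it is the classical Liouville theorem.

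As a third case, let $\Omega=\bbR^n\times\omega$ for an arbitrary bounded domain $\omega$. Suppose that the first eigenvalue $\lambda_1$ of the clamped bi-Laplacian $L_0$ on $\omega$ is simple, with eigenfunction $e_1$, and let $\calH=\Delta^2-\lambda_1$. The partial Fourier transform turns $H$ into the operators $L_\xi-\lambda_1\geq|\xi|^4$, where $L_\xi=(\Delta_y-|\xi|^2)^2$ is clamped on $\partial\omega$.

Let $u\in X'$ be a generalized eigenfunctional. If $\eta$ is real with $\widehat\eta\in C_c^\infty(\bbR^n\setminus\{0\})$ and $w\in L^2(\omega)$, then $\widehat g(\xi):=\widehat\eta(\xi)(L_\xi-\lambda_1)^{-1}w$ defines $g\in X_1$ with $Hg=\eta(x)w(y)$. So $u$ annihilates all such products and hence does not depend on $x$. Testing with $H(\eta w)$ for $\eta\in C_c^\infty(\bbR^n)$ and $w\in D(L_0)$ then shows that $u$ is a multiple of $e_1$. Thus Theorem~\ref{thm:periodic} gives local eventual positivity on every compact set on which $e_1$ has a strict sign. For $n=1$ and smooth $\omega$, this was shown in~\cite{DGM}.

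\subsection*{Operators in divergence form}
Let $m\geq2$. We call $a$ a \emph{coefficient field} if it is a smooth function from $\bbR^d$ into the real symmetric operators on $(\bbR^d)^{\otimes m}$ such that $\kappa\leq a\leq\kappa^{-1}$ for some $\kappa\in(0,1)$. Let $H$ be associated with the form
\[
\fra(u,w)=\int_{\bbR^d}a\nabla^mu\cdot\nabla^mw\qquad\text{on }H^m(\bbR^d).
\]
Assumptions~\ref{ass:elliptic} hold, and $\calH\one=0$.

\begin{theorem}\label{thm:divergence}
\leavevmode
\begin{enumerate}[\upshape (i)]
\item If $d\leq2m$, then for every coefficient field, $k_t(x,y)/k_t(0,0)\to1$ locally uniformly.
\item Let $d$ be arbitrary. Let $a$ be a random coefficient field, with deterministic $\kappa$, whose law is invariant under translations by $\bbZ^d$. Then almost surely $k_t(x,y)/k_t(0,0)\to1$ locally uniformly.
\item If $d>2m$, then there are a coefficient field and $0\leq f,g\in C_c^\infty(\bbR^d)$ such that $\dual{e^{-tH}f}{g}<0$ for arbitrarily large $t$.
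\end{enumerate}
\end{theorem}

Part (ii) needs no ergodicity or mixing, and it includes all periodic fields. Part (i) is essentially known: it follows from the Gaussian, H\"older, and on-diagonal lower bounds in~\cite{DaviesGauss,DaviesLower,tER1,tER2}. We give a short proof so that the dichotomy is self-contained. The next lemma uses Davies' exponential weight method~\cite{DaviesGauss}.

\begin{lemma}\label{lem:lower}
Let $f_0\in\calD$ satisfy $\int f_0\neq0$ and let $\epsilon>0$. Then $\norm{e^{-tH}f_0}_2\geq ct^{-d/(4m)-\epsilon}$ for all large $t$.
\end{lemma}

\begin{proof}
Put $r=t^{1/(2m)}$, $R=r^{1+\epsilon'}$ with $\epsilon'>0$ small, and $u(s)=e^{-sH}f_0$. Let $\rho(x)=(R/r)\eta(x/R)$, where $\eta$ is smooth, vanishes on $B_{1/2}$, and equals $1$ outside $B_1$. Then $|\nabla^j\rho|\leq Cr^{-j}$ for $1\leq j\leq m$. Leibniz' rule and the interpolation inequalities for intermediate derivatives of $e^\rho u$ give
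\[
\fra(u,e^{2\rho}u)\geq\tfrac\kappa2\norm{e^\rho\nabla^mu}_2^2-Cr^{-2m}\norm{e^\rho u}_2^2.
\]
We have $\frac{d}{ds}\norm{e^\rho u}_2^2=-2\fra(u,e^{2\rho}u)$, and $\rho=0$ on the support of $f_0$ if $t$ is large. So Gronwall's lemma yields $\int_0^t\norm{e^\rho\nabla^mu}_2^2\,ds\leq C$.

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then
\[
\Big|\dual{u(t)}{\chi_R}-\int f_0\Big|\leq\int_0^t|\fra(u,\chi_R)|\,ds\leq Ct^{1/2}e^{-R/r}R^{d/2-m}\to0.
\]
Hence $\norm{u(t)}_2\geq c/\norm{\chi_R}_2=cR^{-d/2}$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divergence}{\upshape(i)} and {\upshape(ii)}]
It suffices to find $\delta>0$ such that
\begin{equation}\label{eq:gradient}
\norm{\one_B\nabla e^{-tH}}_{L^2\to L^2}=O(t^{-d/(4m)-\delta})\qquad\text{for every ball }B.
\end{equation}
Indeed, let $f\in\calD$ have integral zero and support in $B$. By duality and Poincar\'e's inequality, $\norm{e^{-tH}f}_2\leq C_f\norm{\one_B\nabla e^{-tH}}$. So~\eqref{eq:gradient} and Lemma~\ref{lem:lower} yield Theorem~\ref{thm:characterization}(iii) with $h=\one$.

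(i) We use Meyers' argument~\cite{Meyers}. Put $Ju=(u,\nabla^mu)$ and $b=\operatorname{diag}(0,1-\kappa a)$. Then $J^*J=1+(-\Delta)^m$, $\norm{b}_\infty\leq1-\kappa^2$, and $1+\kappa H=J^*(1-b)J$. The orthogonal projection $U=J(J^*J)^{-1}J^*$ is bounded on $L^p$ for $1<p<\infty$ by Mikhlin's theorem. By interpolation, we can choose $p>2$ so close to $2$ that $\norm{U}_{L^p\to L^p}(1-\kappa^2)<1$ and $H^m\subseteq L^p$. The equation $(1+\kappa H)u=g$ implies
\[
Ju=J(J^*J)^{-1}g+UbJu,
\]
and a Neumann series gives $\norm{u}_{W^{m,p}}\leq C\norm{g}_2$. As $mp>d$, we have $W^{m,p}\subseteq W^{1,q}$ for some finite $q>\max\{d,2\}$. Thus $\norm{\nabla e^{-H}}_{L^2\to L^q}\leq C$, with $C$ depending only on $d,m,\kappa$. Dilations of $a$ preserve $\kappa$, so
\[
\norm{\nabla e^{-tH}}_{L^2\to L^q}\leq Ct^{-d/(4m)-(1-d/q)/(2m)}.
\]
This implies~\eqref{eq:gradient}.

(ii) We use the trace per unit volume; for related annealed gradient bounds in the second-order case see~\cite{DD}. Let $Q=[0,1)^d$. Consider operators $V$ that depend measurably on $a$ and are covariant under integer translations, and put $\norm{V}_\tau^2:=\bbE\norm{\one_QV}_{\mathrm{HS}}^2$, where HS denotes the Hilbert--Schmidt norm. By stationarity,
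\[
\norm{V}_\tau^2=\sum_{z\in\bbZ^d}\bbE\norm{\one_QV\one_{Q+z}}_{\mathrm{HS}}^2=\sum_{z\in\bbZ^d}\bbE\norm{\one_{Q-z}V\one_Q}_{\mathrm{HS}}^2=\bbE\norm{V\one_Q}_{\mathrm{HS}}^2.
\]
So multiplying $V$ on either side by a covariant contraction does not increase $\norm{V}_\tau$.

Let $P_\lambda=\one_{[0,\lambda]}(H)$ and $P^0_\lambda=\one_{[0,4\lambda/\kappa]}((-\Delta)^m)$. For $u$ in the range of $P_\lambda$,
\[
\tfrac{4\lambda}{\kappa}\norm{(1-P_\lambda^0)u}_2^2\leq\norm{\nabla^mu}_2^2\leq\tfrac\lambda\kappa\norm{u}_2^2,
\]
and hence $\norm{u}_2\leq2\norm{P^0_\lambda u}_2$. Therefore
\[
\norm{P_\lambda}_\tau\leq2\norm{P^0_\lambda P_\lambda}_\tau\leq2\norm{P^0_\lambda}_\tau=C\lambda^{d/(4m)}.
\]
It follows that $\norm{e^{-tH/2}}_\tau^2=\int_0^\infty te^{-t\lambda}\norm{P_\lambda}_\tau^2\,d\lambda\leq Ct^{-d/(2m)}$. Moreover, $\norm{\nabla u}_2\leq\norm{u}_2^{1-1/m}\norm{\nabla^mu}_2^{1/m}$ gives $\norm{\partial_je^{-tH/2}}\leq Ct^{-1/(2m)}$. Together,
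\[
\bbE\norm{\one_{Q+z}\partial_je^{-tH}}^2\leq\norm{\partial_je^{-tH}}_\tau^2\leq Ct^{-(d+2)/(2m)}\qquad(z\in\bbZ^d).
\]
Thus, almost surely, $\sum_n2^{n(d+1)/(2m)}\norm{\one_{Q+z}\partial_je^{-2^nH}}^2<\infty$ for all $z$ and $j$. The norm $\norm{\one_{Q+z}\partial_je^{-tH}}$ is non-increasing in $t$, so~\eqref{eq:gradient} holds almost surely with $\delta=1/(4m)$.
\end{proof}

\subsection*{A counterexample in high dimensions}
De Giorgi~\cite{DeGiorgi} and Maz'ya~\cite{Mazya} used rotation invariant coefficients that are homogeneous of degree zero to produce singular solutions. Davies~\cite{DaviesLp} used such examples to show that $L^p$-bounds for the semigroup can fail. We place coefficients of this kind near infinity, and choose them so that an odd initial datum decays more slowly than a radial one which dominates it.

\begin{proof}[Proof of Theorem~\ref{thm:divergence}{\upshape(iii)}]
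\emph{Step 1: The coefficients.} Put $r=|x|$ and $\gamma=m-d/2<0$. For $x\neq0$, let
\[
W(x):=\{\nabla^m(r^{\gamma-1}\ell)(x):\ell\text{ a linear form on }\bbR^d\},
\]
and let $\Pi(x)$ be the orthogonal projection onto $W(x)^\perp$. The family $W$ is invariant under dilations and equivariant under $O(d)$. In particular its dimension is constant, and $\Pi$ is smooth. For $\epsilon\geq0$, let $\calH_\epsilon$ be the divergence form operator on $\bbR^d\setminus\{0\}$ with coefficient $\epsilon+\Pi$.

Put $Y_0=1$ and $Y_1=x_1/r$. By homogeneity and Schur's lemma,
\[
\calH_\epsilon(r^{\gamma+z}Y_j)=q_{j,\epsilon}(z)\,r^{\gamma+z-2m}Y_j\qquad(j=0,1),
\]
where $q_{j,\epsilon}$ is a polynomial of degree at most $2m$ whose coefficients are affine in $\epsilon$. Let $\xi\in\bbR$ and $u=r^{\gamma+i\xi}Y_j$. Pair $\calH_\epsilon u$ with $\overline u$, cut off outside $1\leq r\leq L$, and integrate by parts. Dividing by $\log L$ and letting $L\to\infty$ gives
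\begin{equation}\label{eq:mellin}
q_{j,\epsilon}(i\xi)\int_{S^{d-1}}Y_j^2=\int_{S^{d-1}}\big(\epsilon|\nabla^mu|^2+|\Pi\nabla^mu|^2\big).
\end{equation}
Hence $q_{j,\epsilon}$ is even, and it has no imaginary zeros if $\epsilon>0$. By the definition of $W$, we have $q_{1,0}(0)=0$.

Now consider $\Lambda u:=(\partial_1^mu-\gamma\,\partial_1^{m-2}\partial_2^2u)(e_1)$, where $e_1$ is the first unit vector. Write $s=\gamma+z$ and $\pi(s)=\prod_{k=2}^{m-1}(s-k)$. Differentiation shows that
\[
\Lambda(r^s)=s\,\pi(s)(z-1),\qquad\Lambda(r^{s-1}x_1)=(s-1)\pi(s)\,z,\qquad\Lambda(r^{s-1}x_k)=0\quad(k\geq2).
\]
So $\Lambda$, viewed as a functional of $\nabla^mu(e_1)$, vanishes on $W(e_1)$. Therefore $|\Pi\nabla^mu(e_1)|\geq c|\Lambda u|$. Since $\gamma<0$, it follows from~\eqref{eq:mellin} that $q_{0,0}(i\xi)\geq c(1+|\xi|)^{2m}$ for all real $\xi$, and that $q_{1,0}(i\xi)>0$ for $\xi\neq0$.

Thus $q_{0,0}$ has degree $2m$ and no imaginary zeros, while $q_{1,0}$ is a non-zero polynomial vanishing at $0$. By continuity of zeros and evenness, we can fix $\delta\in(0,1)$ and $\epsilon>0$ such that
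\begin{itemize}
\item all zeros of $q_{0,\epsilon}$ satisfy $|\re z|>\delta$;
\item $q_{1,\epsilon}$ has a zero $z_1$ with $-\delta<\re z_1<0$.
\end{itemize}
Let $0\leq\zeta\leq1$ be smooth and radial, zero near $0$, and equal to $1$ for $r\geq1$. Define the coefficient field $a:=\zeta(\epsilon+\Pi)+(1-\zeta)I$.

\emph{Step 2: The initial data.} Let $\dot H^m$ be the completion of $C_c^\infty(\bbR^d)$ with respect to $\norm{\nabla^m\cdot}_2$. As $d>2m$, it embeds into $L^{2d/(d-2m)}$. In particular,
\begin{equation}\label{eq:sobolev}
\norm{w}_{L^2(B_R)}\leq CR^m\norm{\nabla^mw}_2\qquad(w\in\dot H^m).
\end{equation}
The function $w_1:=\zeta\re(r^{\gamma+z_1})Y_1$ lies in $\dot H^m$, and $f_1:=\calH w_1$ belongs to $C_c^\infty(\bbR^d)$. Choose a radial $f_0\in C_c^\infty(\bbR^d)$ with $f_0\geq|f_1|$, and put $f=f_0+f_1$ and $g=f_0-f_1$. Then
\[
\dual{e^{-tH}f}{g}=p_t(f_0)^2-p_t(f_1)^2.
\]
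Assume for a contradiction that this is non-negative for all large $t$.

\emph{Step 3: The radial datum decays fast.} Let $w_0\in\dot H^m$ be the weak solution of $\calH w_0=f_0$. It is smooth, and it is radial by uniqueness. For large $r$ it solves the Euler equation $q_{0,\epsilon}(r\partial_r-\gamma)w_0=0$. So there it is a linear combination of functions $r^{\gamma+z}(\log r)^k$ with $q_{0,\epsilon}(z)=0$. Since $w_0\in L^{2d/(d-2m)}$, only zeros with $\re z<0$ occur, and these satisfy $\re z<-\delta$. Hence $|\nabla^jw_0|\leq Cr^{\gamma-\delta-j}$ for $r\geq1$ and $0\leq j\leq m$.

With $\chi_R$ as in Lemma~\ref{lem:lower} and $R\geq1$, we obtain for $u\in D(H)$
\[
|\dual{f_0}{u}|=|\dual{\chi_Rw_0}{Hu}+\fra((1-\chi_R)w_0,u)|\leq CR^{m-\delta}\norm{Hu}_2+CR^{-\delta}\norm{\nabla^mu}_2.
\]
Take $u=e^{-tH}w$ with $\norm{w}_2=1$, and $R=t^{1/(2m)}$. This gives $\norm{e^{-tH}f_0}_2\leq Ct^{-1/2-\delta/(2m)}$ for $t\geq1$.

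\emph{Step 4: The odd datum does not.} By our assumption, $\norm{e^{-tH}f_1}_2$ satisfies the same bound. Consequently $\norm{\nabla^me^{-tH}f_1}_2\leq Ct^{-1-\delta/(2m)}$ for $t\geq1$. For $R\geq1$, put $\tau=R^{2m}$ and $y:=\int_0^\tau e^{-tH}f_1\,dt$. Then $\norm{y}_2\leq CR^{m-\delta}$. For $u\in H^m$,
\[
\fra(w_1-y,u)=\dual{e^{-\tau H}f_1}{u}=\int_\tau^\infty\fra(e^{-tH}f_1,u)\,dt,
\]
so $\norm{\nabla^m(w_1-y)}_2\leq CR^{-\delta}$. With~\eqref{eq:sobolev}, we arrive at $\norm{w_1}_{L^2(B_R)}\leq CR^{m-\delta}$. But the formula for $w_1$ shows that $\norm{w_1}_{L^2(B_R)}\geq cR^{m+\re z_1}$ for large $R$. This contradicts $\re z_1>-\delta$.
\end{proof}

\section{Consequences of local eventual positivity}\label{sec:consequences}

Theorem~\ref{thm:characterization}(i) involves sign-changing data. We finally ask what follows from eventual positivity for non-negative data alone. The answer is a theorem of Kre\u{\i}n--Rutman type which, unlike \cite[Section~6]{Arora}, needs no pole of the resolvent.

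\begin{theorem}\label{thm:harnack}
Let Assumptions~\ref{ass:elliptic} hold. Suppose that for all $0\leq f,g\in\calD$, one has $\dual{e^{-tH}f}{g}\geq0$ for all large $t$. Let $B_0$ be a ball with closure in $\Omega$ and put $N(t):=p_t(\one_{B_0})^2$.

Then $\{k_t/N(t):t\geq1\}$ is relatively compact in $C(\Omega\times\Omega)$. Every cluster point $k$ as $t\to\infty$ is non-zero and non-negative, and satisfies $\calH k(\cdot,y)=0$ for all $y$. In particular, $\calH u=0$ has a non-zero non-negative solution.
\end{theorem}

\begin{proof}
If $f,g\in\calD$ and $|f|\leq g$, then
\begin{equation}\label{eq:monotone}
p_t(g)^2-p_t(f)^2=\dual{e^{-tH}(g+f)}{g-f}\geq0\qquad\text{for large }t.
\end{equation}
For $f\neq0$, let $\lambda(f)$ be the minimum of the support of the spectral measure of $f$. By the spectral theorem, $t^{-1}\log p_t(f)^2\to-\lambda(f)$. If $f\in D(H)$, then also $p_t(Hf)/p_t(f)\to\lambda(f)$.

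Let $B'=B(x_0,r')$ and $B=B(x_0,r)$, where $r'<r$ and $\overline B\subseteq\Omega$. Put $\rho=r^2-|x-x_0|^2$ and $\vartheta=(\rho^+)^n$ with $n>2m$, so that $\vartheta\in D(H)$. On $B\setminus B'$ the gradient of $\rho$ is bounded away from zero. Ellipticity therefore gives
\[
(-1)^m\calH\vartheta\geq(cn^{2m}-Cn^{2m-1})\rho^{n-2m}\qquad\text{on }B\setminus B',
\]
with $c,C$ independent of $n$. Put $M=\lambda(\one_{B'})+1$. If $n$ is large enough, we get
\[
0\leq M\vartheta\leq(-1)^mH\vartheta+C_n\one_{B'}\qquad\text{on }\Omega.
\]
By~\eqref{eq:monotone}, $Mp_t(\vartheta)\leq p_t(H\vartheta)+C_np_t(\one_{B'})$ for large $t$. Since $\one_{B'}$ is dominated by a multiple of $\vartheta$, \eqref{eq:monotone} also shows that $\lambda(\vartheta)\leq M-1$. So the term $p_t(H\vartheta)$ can be absorbed, and $p_t(\vartheta)=O(p_t(\one_{B'}))$.

Let $U$ be the set of points in $\Omega$ that have a neighbourhood $V$ with $\one_V\in\calD$ and $p_t(\one_V)^2=O(N(t))$. This set is open and contains $B_0$. By the above, if $x_0\in U$, then $U$ contains every open ball around $x_0$ whose closure lies in $\Omega$. As $\Omega$ is connected, $U=\Omega$. A finite covering argument and~\eqref{eq:monotone} now give $p_t(f)^2=O(N(t))$ for all $f\in\calD$, so Lemma~\ref{lem:compact} applies. The cluster points are non-negative by assumption, and their integral over $B_0\times B_0$ equals $1$.
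\end{proof}

In particular, the estimate $k_t(x,x)\leq w(x)^2\max_{y\in\overline{B_0}}k_t(y,y)$, with some locally bounded weight $w$, is necessary for local eventual positivity in its weakest sense. If, in addition, all non-negative solutions of $\calH u=0$ are multiples of one function $h\geq0$, then the assertions of Theorem~\ref{thm:characterization} follow. Without such uniqueness, we do not claim that the necessary conditions in Theorem~\ref{thm:harnack} are sufficient. They are sufficient if all cluster points are strictly positive, since compactness then gives $k_t\geq c_KN(t)$ on $K\times K$ for each compact $K$ and all large $t$.

\end{document}
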